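\documentclass[12pt,a4paper]{amsart}
\usepackage[width=0.8\paperwidth,height=0.85\paperheight,twoside=false,includehead,includefoot]{geometry}
\usepackage{amssymb}
\allowdisplaybreaks[1]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Rigidity of rooted tree maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murahara and Tanaka expressed the rooted tree maps on $\Q\langle x,y\rangle$ through a variant $\diamond$ of the harmonic product.
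We show that their formula depends neither on rooted trees nor on the recursion defining the maps.
It holds for every action of a commutative Hopf algebra that fixes $x+y$ and moves $x$ by elements of $y\Q\langle x,y\rangle x$, unless the action is generated by a single derivation.
We describe all the actions satisfying the formula in closed form, and extend the result to bialgebras.
In particular, the derivations of Ihara, Kaneko, and Zagier are characterized by their commutativity.
\end{abstract}

\maketitle

\section{Introduction}
Let $\A=\Q\langle x,y\rangle$ and $z=x+y$.
Tanaka \cite{Tan19} constructed an action of the Connes--Kreimer Hopf algebra $\mathcal{H}$ \cite{CK98} on $\A$.
Its operators $\tilde f$ $(f\in\mathcal{H})$ are called rooted tree maps.
They produce relations among multiple zeta values, which contain the derivation relations \cite{BT18} and are equivalent to the linear part of Kawashima's relations \cite{BT20}.
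Murahara and Tanaka \cite{MT20} proved that $\tilde f(wx)=(F_f\diamond w)x$ for recursively defined polynomials $F_f$, where $\diamond$ is the product of \cite{HMO21}.
With Wakabayashi, they extended this formula to multiple $L$-values \cite{MTW22} and used it to find a basis and a family of relations for rooted tree maps \cite{MTW24}.
All these works concern the one Hopf algebra $\mathcal{H}$, acting by a prescribed recursion.
Here we prove the formula for arbitrary commutative Hopf algebras, with no recursion prescribed.

Let $H$ be a bialgebra over $\Q$ with counit $\eps$, and write $\sum_{(h)}h_1\otimes\cdots\otimes h_r$ for the iterated coproduct of $h$.
An \emph{action} of $H$ on $\A$ is an algebra homomorphism $H\to\End(\A)$, $h\mapsto\tilde h$, such that
\[
 \tilde h(1)=\eps(h),\qquad \tilde h(w_1w_2)=\sum_{(h)}\tilde h_1(w_1)\tilde h_2(w_2).
\]
We call it \emph{admissible} if
\[
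 \tilde h(x)=-\tilde h(y)\in y\A x\qquad\text{whenever }\eps(h)=0.
\]
In this case we define $F_h\in\A^1=\Q+y\A$ by $\tilde h(x)=F_hx$.
Likewise, a derivation $D$ of $\A$ is admissible if $D(x)=-D(y)\in y\A x$.
Such a derivation and a bialgebra homomorphism $H\to\Q[s]$, $h\mapsto\pi_h$, where $s$ is primitive, give an admissible action $\tilde h=\pi_h(D)$.
We call these actions \emph{monogenic}.
Our main theorem covers all the others.

\begin{thm}\label{main1}
Let a commutative Hopf algebra $H$ act admissibly on $\A$, and suppose that the action is not monogenic. Then
\begin{equation}\label{formula}
 \tilde h(wx)=(F_h\diamond w)x\qquad(h\in H,\ w\in\A).
\end{equation}
Moreover, every $\tilde h$ is a rooted tree map.
\end{thm}

The algebra $H$ need not be graded, connected, or finitely generated.
Tanaka's action is admissible and not monogenic, so \cite[Theorem 1.1]{MT20} is a special case.
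None of the three hypotheses on the action (commutative, admissible, not monogenic) can be omitted; see Remark \ref{sharp}.

The next theorem lists the actions that satisfy \eqref{formula}.
It gives $F_h$ without recursion and extends the antipode formula of \cite{MT20}.
We write $w(a,b)$ for the value of $w$ at $x=a$, $y=b$, and $\tau$ for the anti-automorphism of $\A$ exchanging $x$ and $y$.

\begin{thm}\label{main2}
Let $H$ be a commutative Hopf algebra.
The rule $\chi_h=F_h(0,z)$ gives a bijection from the admissible actions satisfying \eqref{formula} to the algebra homomorphisms
\[
 H\to\Q[z],\qquad h\mapsto\chi_h=\eps(h)+z\kappa_h\quad(\kappa_h\in\Q[z]),
\]
for which the sum over $r$ below is finite for every $h$.
For each of these actions,
\begin{equation}\label{closed}
 F_h=\eps(h)+\sum_{r\ge1}(-1)^{r-1}\sum_{(h)}y\,\kappa_{h_1}x\,\kappa_{h_2}x\cdots x\,\kappa_{h_r}
\end{equation}
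and $\widetilde{S(h)}=\tau\tilde h\tau$, where $S$ is the antipode of $H$.
\end{thm}

\noindent
Let $\partial_n$ $(n\ge1)$ be the admissible derivation with $\partial_n(x)=yz^{n-1}x$.
Ihara, Kaneko, and Zagier \cite{IKZ06} showed that these derivations commute and give relations among multiple zeta values.
The two theorems yield a converse to the commutativity.

\begin{cor}\label{cor}
Two admissible derivations of $\A$ commute if and only if they are linearly dependent or both lie in the span of $\partial_1,\partial_2,\dots$.
\end{cor}

Finally, we dispense with the antipode.
This allows, for example, the iterates of any endomorphism $x\mapsto x+ywx$, $z\mapsto z$.
The logarithm of such a map is defined on $\hA=\Q\langle\!\langle x,y\rangle\!\rangle$, so the exceptional case has to be stated there.
A continuous derivation $D$ of $\hA$ is admissible if $D(x)=-D(y)\in y\hA x$.

\begin{thm}\label{main3}
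Let a commutative bialgebra $H$ act admissibly on $\A$.
Then either \eqref{formula} holds and every $\tilde h$ is a rooted tree map, or all the $\tilde h$ are power series in one admissible derivation of $\hA$.
\end{thm}

Section 2 introduces a change of variable in which \eqref{formula} says that the action is diagonal.
Theorem \ref{main1} is proved in Section 3, Theorem \ref{main2} and its corollary in Section 4, and Theorem \ref{main3} in Section 5.

\section{Preliminaries}
\subsection{Rooted tree maps}
We order words and tensor factors as in \cite{MT20}.
The algebra $\mathcal{H}$ is the polynomial algebra on the non-planar rooted trees, and its unit $\I$ is the empty forest.
The operator $B_+$ joins the trees of a forest to a new root, and the coproduct is determined by
\[
 \Delta B_+(f)=\I\otimes B_+(f)+(B_+\otimes\id)\Delta(f).
\]
Put $\bullet=B_+(\I)$.
By \cite[Theorems 1.1 and 1.2]{Tan19}, there is a unique admissible action of $\mathcal{H}$ such that $F_\bullet=y$, and $F_{B_+(f)}=y(x+2y)w$ whenever $f\ne\I$ is a forest with $F_f=yw$.
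Its operators are the rooted tree maps.
The primitive elements $\bullet$ and $2B_+(\bullet)-\bullet^2$ act as $\partial_1$ and $3\partial_2$.
Since the primitive elements of $\Q[s]$ are the multiples of $s$, this action is not monogenic.

\begin{prop}[{\cite[Theorem 3.1]{BT20}}]\label{onto}
The map $\mathcal{H}\to\A^1$, $f\mapsto F_f$, is surjective.
\end{prop}

\subsection{The product $\diamond$ and a change of variable}
The product $\diamond$ on $\A$ is commutative and associative with unit $1$.
It is determined by the following rules (see \cite{HMO21} or \cite[Section 2.3]{MT20}):
\begin{equation}\label{diamond}
 \begin{split}
 zw_1\diamond w_2&=w_1\diamond zw_2=z(w_1\diamond w_2),\\
 yw_1\diamond yw_2&=y(w_1\diamond yw_2)-y(xw_1\diamond w_2).
 \end{split}
\end{equation}

Let $\B=\Q\langle\!\langle z,t\rangle\!\rangle$.
The \emph{degree} of a word is its number of letters, and its \emph{depth} is its number of letters $t$.
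We identify the depth $n$ part $\B_n$ of $\B$ with $\Q[[z_1,\dots,z_{n+1}]]$ by
\begin{equation}\label{ident}
 z^{k_1}tz^{k_2}t\cdots tz^{k_{n+1}}\longleftrightarrow z_1^{k_1}z_2^{k_2}\cdots z_{n+1}^{k_{n+1}}.
\end{equation}
We regard $\hA$ as a subalgebra of $\B$ through
\[
 x=-zt(1-t)^{-1},\qquad y=z(1-t)^{-1},
\]
so that $x+y=z$ and $yt=-x$.
This is an embedding, because the substitution of $zt$ for $x$ sends distinct words in $x,z$ to distinct words.
It is an instance of the classical linearization of a matrix Riccati equation (cf.\ \cite{DM07}), here $\partial_1(x)=zx-x^2$.

For $w\in\A$ and $n\ge1$, write the depth $n$ part of $wx$ as $-z_1\langle w\rangle(z_1,\dots,z_n)$.
The next lemma is a form of Hoffman's realization of the harmonic product by quasi-symmetric functions \cite{Hof97}.

\begin{lem}\label{mult}
The identity $\langle w_1\diamond w_2\rangle=\langle w_1\rangle\langle w_2\rangle$ holds for all $w_1,w_2\in\A$.
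\end{lem}
\begin{proof}
Fix $n$ and put $\langle w\rangle_i=\langle w\rangle(z_i,\dots,z_n)$.
Expanding $(1-t)^{-1}$, we find $\langle1\rangle_i=1$ and
\[
 \langle zw\rangle_i=z_i\langle w\rangle_i,\qquad
 \langle yw\rangle_i=\sum_{j\ge i}z_j\langle w\rangle_j,\qquad
 \langle xw\rangle_i=-\sum_{j>i}z_j\langle w\rangle_j.
\]
We use induction on the total degree and the rules \eqref{diamond}.
The first rule is immediate.
For the second, the induction hypothesis gives
\[
 \langle yw_1\diamond yw_2\rangle_i
 =\Bigl(\sum_{i\le j\le k}+\sum_{i\le k<j}\Bigr)z_j\langle w_1\rangle_j\,z_k\langle w_2\rangle_k
 =\langle yw_1\rangle_i\langle yw_2\rangle_i.\qedhere
\]
\end{proof}

\subsection{Admissible actions}
From now on, $H$ is a commutative bialgebra acting admissibly on $\A$.
For an algebra $R$, we equip $\Hom(H,R)$ with the convolution product $(XY)_h=\sum_{(h)}X_{h_1}Y_{h_2}$, where $X_h$ is the value of $X$ at $h$.
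An element $w\in R$ is identified with the map $h\mapsto\eps(h)w$. In particular, $\eps$ is written $1$.

Setting $\rho(w)_h=\tilde h(w)$ defines an algebra homomorphism $\rho\colon\A\to\Hom(H,\A)$.
Admissibility means that
\[
 \rho(z)=z,\qquad\rho(x)=(1+yU)x,\qquad\rho(y)=y(1-Ux)
\]
for some $U\in\Hom(H,\A)$. Thus $F=1+yU$. Put
\[
 W=(1-Ux)^{-1}(1+Uy)\in\Hom(H,\hA)
\]
and
\[
 \chi=W(0,z)=1+zU(0,z),\qquad\psi=W(z,0)=(1-zU(z,0))^{-1}.
\]
Then $\chi=F(0,z)$ is the depth $0$ part of $W$, and $W-1$ takes values in $z\B$.

\begin{lem}\label{extend}
The action extends to an action on $\B$ by continuous operators, with $\rho(t)=Wt$.
\end{lem}
\begin{proof}
Consider the continuous homomorphism $\B\to\Hom(H,\B)$ given by $z\mapsto z$ and $t\mapsto Wt$.
It extends $\rho$, since $y=z(1-t)^{-1}$ and
\[
 y(1-Ux)(1-Wt)=y(1-Ux)-(1+yU)yt=z.
\]
The operators $\widetilde{hk}$ and $\tilde h\tilde k$ define two continuous homomorphisms $\B\to\Hom(H\otimes H,\B)$.
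These agree on $\A$ and send $y$ to $y$ times a unit.
As $yt=-x$, they also agree on $t$, and hence everywhere.
\end{proof}

Put $\chi^{(0)}_h=\eps(h)$ and
\[
 \chi^{(n)}_h=\sum_{(h)}\chi_{h_1}(z_1)\cdots\chi_{h_n}(z_n).
\]
For graded connected $H$ and graded $\chi$, this is the quasi-symmetric polynomial attached to a character by Aguiar, Bergeron, and Sottile \cite{ABS06}.
Applying $\rho$ to the word in \eqref{ident} gives the following.

\begin{lem}\label{lowest}
If $P\in\B_n$, then $\tilde h(P)$ equals $\chi^{(n)}_hP$ plus terms of depth greater than $n$.
\end{lem}

It follows that each $\chi^{(n)}$ is an algebra homomorphism, so $I_n=\ker\chi^{(n)}$ is a prime ideal of $H$.
Setting the last variable to zero, we see that
\[
 \ker\eps=I_0\supset I_1\supset I_2\supset\cdots.
\]
The equality $I_0=I_1$ means $\chi=1$, and then all the $I_n$ coincide.

We call the action \emph{diagonal} if $W=\chi$.
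In that case $\tilde h$ acts on $\B_n$ exactly as multiplication by $\chi^{(n)}_h$.

\begin{prop}\label{diagonal}
Formula \eqref{formula} holds if and only if the action is diagonal.
\end{prop}
\begin{proof}
By Lemma \ref{mult}, formula \eqref{formula} says that $\tilde h$ multiplies the depth $n$ part of every element of $\A x$ by $\langle F_h\rangle(z_1,\dots,z_n)$.
For a diagonal action, $\tilde h(x)=F_hx$ shows that this polynomial is $\chi^{(n)}_h$, and \eqref{formula} follows.

Conversely, assume \eqref{formula}.
Lemma \ref{lowest}, applied to the lowest term of $x^n$, again shows that the multiplier is $\chi_h^{(n)}$.
Hence $\rho(x)=-z\sum_{n\ge1}(\chi t)^n$, that is, $\rho(y)=z(1-\chi t)^{-1}$.
Since $\rho(y)=z(1-Wt)^{-1}$, we get $W=\chi$.
\end{proof}

We shall also use a standard fact (cf.\ \cite{Tak71}): a quotient bialgebra of $H$ in which the group-like elements of $H$ become invertible is a Hopf algebra.
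Indeed, $H$ is spanned by the entries of the matrices of its finite-dimensional comodules.
The determinants of these matrices are group-like, and the inverse matrices give the antipode.

\section{Proof of Theorem \ref{main1}}
We treat the three cases $I_0=I_1$, $I_0\ne I_1=I_2$, and $I_1\ne I_2$ in this order.
The first rests on a result about derivations.
For $n\ge1$, let $\g_n$ be the space of continuous derivations $D$ of $\B$ with $Dz=0$ and $Dt\in z\B_nt$.
We say that $D$ is \emph{homogeneous} if $Dt$ is a nonzero homogeneous polynomial.
For a nonzero $p\in\Q\langle z,t\rangle t$, let $\delta(p)$ be the largest $k$ such that some word of $p$ begins with $z^k$.

\begin{lem}\label{delta}
If $D\in\g_n$ is homogeneous and $0\neq p\in\Q\langle z,t\rangle t$, then $Dp\ne0$ and $\delta(Dp)=\delta(p)+\delta(Dt)$.
Every nonzero element of $\g_n$ is injective on $\B t$.
\end{lem}
\begin{proof}
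Write $p=\sum_kz^ktp_k$, so that $Dp=\sum_kz^k(Dt)p_k+\sum_kz^ktDp_k$.
Since $\delta(Dt)\ge1$, the term $k=\delta(p)$ of the first sum has larger $\delta$ than every other term.
The last assertion follows by taking the parts of lowest degree.
\end{proof}

The relation \eqref{BC} in the next proof is analogous to the Burchnall--Chaundy relation between commuting differential operators \cite{BC23}.

\begin{prop}\label{key}
If $D\in\g_n$ and $E\in\g_m$ commute, then they are linearly dependent.
\end{prop}
\begin{proof}
Suppose that they are independent.
Their homogeneous parts of lowest degree commute.
If these parts are proportional, then $m=n$, and subtracting a multiple of $D$ from $E$ makes the lowest degrees different.
So we may assume that $D$ and $E$ are homogeneous, with $\deg Dt=d+1$, $\deg Et=e+1$, and $d\le e$.

Order the words of each degree lexicographically, with $z<t$.
For a word $w$, let $K_w$ be the right ideal of $\Q\langle z,t\rangle$ generated by the smaller words of the same degree.
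Both $D$ and $E$ replace a letter $t$ by words beginning with $z$, so they map $w$ and $K_w$ into $K_w$.
Therefore, for any monomial $\Phi$ in $D$ and $E$,
\[
 p\equiv wq\pmod{K_w}\quad\Longrightarrow\quad\Phi p\equiv w\,\Phi q\pmod{K_w}.
\]
Let $ut$ and $vt$ be the largest words of $Dt$ and $Et$.
After rescaling, $Dt\equiv ut\pmod{K_u}$ and $Et\equiv vt\pmod{K_v}$.
Since $D$ and $E$ commute, induction on $j$ gives
\begin{equation}\label{prefix}
 D^j\Phi t\equiv u^j\,\Phi t\pmod{K_{u^j}},\qquad
 E^j\Phi t\equiv v^j\,\Phi t\pmod{K_{v^j}}.
\end{equation}
In particular, the largest word of $DEt$ is both $uvt$ and $vut$.
Thus $u$ and $v$ commute, and they are powers of a common word.
If $d=e$, then $u=v$, and $uEt\equiv DEt\equiv uDt\pmod{K_u}$ forces $D=E$.
Hence $d<e$.
Now $u^e=v^d$, and applying both congruences in \eqref{prefix} to $D^eE^dt$ yields
\begin{equation}\label{BC}
 D^et=E^dt.
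\end{equation}

Put $a=\delta(Dt)$ and $b=\delta(Et)$.
By \eqref{BC} and Lemma \ref{delta}, we have $ea=db$, so $a<b$.
Write $Dt=\sum_{k\le a}z^ktp_k$.
Here $p_a\ne0$, and $p_k\in\Q\langle z,t\rangle t$ because $n\ge1$.
By \eqref{BC}, the operator $D^e-E^d$ kills $Dt$.
Expanding by the Leibniz rule and using \eqref{BC} to cancel the terms with $j=0$, we obtain
\[
 \sum_{k\le a}\sum_{j=1}^{e}\binom ej z^k(D^{e-j}t)(D^jp_k)
 =\sum_{k\le a}\sum_{j=1}^{d}\binom dj z^k(E^{d-j}t)(E^jp_k).
\]
By Lemma \ref{delta}, the term $(k,j)=(a,1)$ on the left is nonzero and has $\delta=ea$, while the other terms on the left have smaller $\delta$.
Every term on the right has $\delta\le a+(d-1)b<ea$.
This is a contradiction.
\end{proof}

\begin{prop}\label{caseA}
Suppose that $I_0=I_1$.
Then all the $\tilde h$ are power series in one admissible derivation of $\hA$.
If $H$ is a Hopf algebra, the action is monogenic.
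\end{prop}
\begin{proof}
We may assume $W\ne1$.
Let $O(m)$ stand for an operator that raises the depth by at least $m$.
We start with an observation.
Let $\rho_1,\rho_2\colon\B\to\Hom(H,\B)$ be continuous homomorphisms fixing $z$, such that each $\rho_i(t)-t$ takes values in $\prod_{j\ge1}z\B_jt$.
If the corresponding operators differ by $O(m)$ for every $h$, where $m\geq1$, then they differ by $E_h+O(m+1)$ with $E_h\in\g_m$ linear in $h$.
Indeed, on a word, the lowest terms of the difference arise by replacing a single letter $t$ by the depth $m+1$ part of $\rho_1(t)-\rho_2(t)$.

Since $\chi=1$, we can apply this to $\rho$ and the trivial action.
It gives $\tilde h=\eps(h)+E_h+O(n+1)$ for some $n\ge1$, where the $E_h\in\g_n$ commute and are not all zero.
By Proposition \ref{key}, $E_h=\lambda_hD_n$ with $0\ne D_n\in\g_n$ and $0\ne\lambda\in\Hom(H,\Q)$.
Define $\pi=e^{\lambda s}\in\Hom(H,\Q[[s]])$, using the convolution product.

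Let $m>n$, and suppose we have found $D=D_n+\dots+D_{m-1}$ with $D_j\in\g_j$ such that $\tilde h=\pi_h(D)+O(m)$ for all $h$.
The operators $\pi_h(D)$ commute with each other.
They come from a homomorphism $\B\to\Hom(H,\B)$, since $D$ is a derivation.
Thus $\tilde h=\pi_h(D)+E_h+O(m+1)$ with $E_h\in\g_m$, and
\[
 0=[\tilde h,\tilde k]=[D_n,\lambda_hE_k-\lambda_kE_h]+O(m+n+1).
\]
As $m\ne n$, Proposition \ref{key} gives $\lambda_hE_k=\lambda_kE_h$.
So $E_h=\lambda_hD_m$ for some $D_m\in\g_m$, and $\tilde h=\pi_h(D+D_m)+O(m+1)$.
In the limit we obtain a derivation $D=\sum_{j\ge n}D_j$ with $\tilde h=\pi_h(D)$ for all $h$.
Choose $h\in I_0$ with $\lambda_h=1$.
Then $D$ is a power series in $\tilde h$ without constant term, so it restricts to an admissible derivation of $\hA$.

Now let $H$ be a Hopf algebra.
By Lemma \ref{delta}, no nonzero power series vanishes at $D$.
Hence $\pi$ is an algebra homomorphism, and $\pi\circ S=\pi^{-1}=e^{-\lambda s}$.
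We have $d\pi/ds=\lambda\pi$, and $H$ is the union of its finite-dimensional subcoalgebras.
So $\pi(H)$ is a union of finite-dimensional spaces stable under $d/ds$.

Suppose that $\pi(H)\not\subset\Q[s]$.
After extending scalars to $\overline{\Q}$, the space $\pi(H)$ contains $e^{\mu s}$ for some $\mu\ne0$, and therefore also $e^{-\mu s}$.
Then $\sigma=e^{\mu D}$ is an automorphism of $\overline{\Q}\langle x,y\rangle$ with $\sigma(y)=ya$ and $\sigma^{-1}(y)=yb$, where $a,b$ are polynomials with constant term $1$.
From $a\sigma(b)=1$ we get $a=1$.
Thus $\sigma$ fixes $y$ and $z$, and hence $t$, contrary to $D_nt\ne0$.

Therefore $\pi$ is a bialgebra homomorphism to $\Q[s]$.
Its image is stable under $d/ds$ and larger than $\Q$, so it contains $s$.
Hence $D$ preserves $\A$, and the action is monogenic.
\end{proof}

For the second case, recall that a subspace $J\subset I_0$ is a coideal if $\Delta(J)\subset J\otimes H+H\otimes J$.

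\begin{lem}\label{coideal}
If $I_0\ne I_1$, then every coideal $J\subset I_1$ acts as zero.
\end{lem}
\begin{proof}
The iterated coproduct of an element of $J$ is a sum of tensors each having a factor in $J$.
So it suffices to show that $\tilde k(t)=0$ for all $k\in J$.
If this fails, let $m+1$ be the least depth occurring in these elements.
Then $m\ge1$ since $J\subset I_1$, and every element of $J$ raises the depth by at least $m$.
Choose $k\in J$ such that the depth $m+1$ part $P$ of $\tilde k(t)$ is nonzero.
By Lemma \ref{lowest}, the depth $m+1$ part of $\tilde h\tilde k(t)=\tilde k\tilde h(t)$ reads
\[
 \chi_h^{(m+1)}P=\chi_h(z_1)P.
\]
Cancel $P$ and set $z_i=0$ for $i\ne2$.
We get $\chi_h(z_2)=\eps(h)$ for all $h$, contrary to $I_0\neq I_1$.
\end{proof}

\begin{prop}\label{caseB}
Suppose that $I_0\ne I_1=I_2$.
Then the action factors through the bialgebra $H/I_1$, which is a finitely generated domain of dimension one.
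If $H$ is a Hopf algebra, the action is monogenic.
\end{prop}
\begin{proof}
The equality $I_1=I_2$ gives $\Delta(I_1)\subset\ker(\chi\otimes\chi)$, so $I_1$ is a coideal.
It acts as zero by Lemma \ref{coideal}.
The quotient $H/I_1$ is a subalgebra of $\Q[z]$ other than $\Q$, hence finitely generated of dimension one.

If $H$ is a Hopf algebra, so is $H/I_1$.
It is then the coordinate ring of a connected affine algebraic group of dimension one.
This group is not a torus, because $\overline{\Q}[z]$ has only constant units.
It is therefore the additive group, and $H/I_1\cong\Q[s]$ with $s$ primitive.
\end{proof}

In the third case we construct a common eigenvector of the form $Ct$, where $C$ is a polynomial in $x$ and $y$.

\begin{lem}\label{unit}
If $H$ is a Hopf algebra, then $1-Ux$ is invertible in $\Hom(H,\A)$.
In particular, $W$ takes values in $\A$.
\end{lem}
\begin{proof}
Put $a=1-Ux$, so that $\tilde h(y)=ya_h$, and put $b_h=\sum_{(h)}\tilde h_1(a_{S(h_2)})\in\A$. Then
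\[
 \eps(h)y=\sum_{(h)}\tilde h_1\widetilde{S(h_2)}(y)=\sum_{(h)}\tilde h_1(ya_{S(h_2)})=y(ab)_h.
\]
Thus $ab=1$, and $b$ is the inverse of the unit $a$ of $\Hom(H,\hA)$.
\end{proof}

\begin{prop}\label{caseC}
Let $H$ be a Hopf algebra, and suppose that $I_1\ne I_2$ and $\psi\ne1$.
Then $\psi=\chi$, and there is $C\in\A$ such that $C(z,0)=1$ and $\rho(C)W=\chi C$.
\end{prop}
\begin{proof}
Put $N=y\A t$ and $N[z]=\bigoplus_{j\ge0}z^jN$.
Since $y$ and $z$ freely generate $\A$, we have
\[
 \A t=\Q[z]t\oplus N[z].
\]
Each $\tilde h$ commutes with left multiplication by $z$ and, by Lemma \ref{unit}, preserves $N$.
Moreover, $\tilde h(t)\equiv\psi_ht\pmod{N[z]}$.
Hence $\psi$ is an algebra homomorphism, and the operators
\[
 T_h\colon w\mapsto\tilde h(w)-\psi_hw
\]
commute with each other and map $\A t$ into $N[z]$.

The algebra $H/\ker\psi$ embeds in $\Q(z)$, so its Krull dimension is at most one.
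As $I_2\subsetneq I_1\subsetneq I_0$ are prime ideals, there is $k\in\ker\psi$ with $k\notin I_2$.
We claim that $T_k=\tilde k$ is injective on $N$.
Let $w\in N$ satisfy $\tilde k(w)=0$, and choose $h$ with $\chi_h$ nonconstant.
The element $\tilde h(w)-\chi_hw$ is killed by $\tilde k$, and by Lemma \ref{lowest} it has only terms of depth at least $2$.
Since $\chi_k^{(n)}\ne0$ for $n\ge2$, the same lemma shows that this element is zero.
Thus $\chi_hw\in N$, which forces $w=0$. This proves the claim.

Next choose $l\in I_0$ with $\psi_l\ne0$, and put $d=\deg\psi_l\ge1$.
On $N[z]$, the operator $T_l$ raises the degree in $z$ by $d$ and multiplies the leading coefficient by a fixed nonzero scalar.
By division with remainder, the map
\begin{equation}\label{division}
 N[z]\times\bigoplus_{j<d}z^jN\to N[z],\qquad(B,r)\mapsto T_lB+r,
\end{equation}
is bijective.
Write $T_lt=T_lB+r$ accordingly, and put $t_1=t-B$.
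Then $T_lt_1=r$, so $T_l(T_kt_1)=\tilde k(r)$.
The injectivity of \eqref{division} gives $\tilde k(r)=0$, and the claim gives $r=0$.
Now $T_l(T_ht_1)=0$ for every $h$, whence $T_ht_1=0$.

We have shown that $\rho(t_1)=\psi t_1$, where $t_1=Ct$ and $C(z,0)=1$.
The depth $1$ part of $t_1$ is nonzero because $C$ has constant term $1$.
So Lemma \ref{lowest} gives $\psi=\chi$, and cancelling $t$ gives $\rho(C)W=\chi C$.
\end{proof}

To show that $C=1$, we use the symmetry $\tau$.
Let $H$ be a Hopf algebra.
Since $S^2=\id$, the rule $X^\dagger=\tau\circ X\circ S$ defines an involutive anti-automorphism of $\Hom(H,\A)$ extending $\tau$.
The operators $\tau\widetilde{S(h)}\tau$ form an admissible action of $H$, which we call the \emph{conjugate action}.
Marking its data by a star, we have
\[
 \rho^*(w)=\rho(\tau(w))^\dagger,\qquad U^*=-U^\dagger.
\]
Conjugation is an involution, and it preserves the class of monogenic actions.

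\begin{proof}[Proof of Theorem \ref{main1}]
By Propositions \ref{caseA} and \ref{caseB}, both the action and its conjugate satisfy $I_1\ne I_2$.
In particular, $\chi\ne1$ and $\chi^*\ne1$.
Since $U^*(0,z)=-U(z,0)\circ S$, we get $\psi\ne1$, and symmetrically $\psi^*\ne1$.
So Proposition \ref{caseC} applies to both actions and gives polynomials $C$ and $C^*$.
Put $C'=\tau(C^*)$ and $\omega=\chi^*\circ S$.
Applying $\dagger$ to the equation for $C^*$, we have
\begin{equation}\label{two}
 \rho(C)W=\chi C,\qquad W'\rho(C')=C'\omega,
\end{equation}
where $W'=(W^*)^\dagger=(1-xU)(1+yU)^{-1}$.

The map $\rho$ extends to $\Q\langle x,z^{\pm1}\rangle$.
In this algebra $yz^{-1}x=xz^{-1}y$, from which
\[
 (1+Uy)z^{-1}(1-xU)=(1-Ux)z^{-1}(1+yU).
\]
This says that $Wz^{-1}W'=z^{-1}$.
By \eqref{two}, the element $X=Cz^{-1}C'$ therefore satisfies
\begin{equation}\label{X}
 \rho(X)=\chi X\omega.
\end{equation}

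Grade $\Q\langle x,z^{\pm1}\rangle$ by the number of letters $x$.
Its $n$th part is identified with $\Q[z_1^{\pm1},\dots,z_{n+1}^{\pm1}]$ as in \eqref{ident}, and in particular the algebra is a domain.
The lowest term of $\rho(x)$ is $\chi x$, so Lemma \ref{lowest} holds for this grading too.
The $0$th part $X_0$ of $X$ is nonzero, as $C$ and $C'$ have constant term $1$.
Hence \eqref{X} gives $\chi\omega=1$, and $X-X_0$ also satisfies \eqref{X}.
If $X-X_0$ is nonzero, its lowest part yields
\[
 \chi_h^{(n)}(z_1,\dots,z_n)=\sum_{(h)}\chi_{h_1}(z_1)\,\omega_{h_2}(z_{n+1})
\]
for some $n\ge1$ and all $h$.
Setting $z_1=\dots=z_n=0$ gives $\omega=1$ and so $\chi=1$, a contradiction.
Thus $Cz^{-1}C'=X_0$, which in a graded domain forces $C\in\Q[z]$.
Since $C(z,0)=1$, we conclude that $C=1$ and $W=\chi$.
Proposition \ref{diagonal} now gives \eqref{formula}.

In particular, \eqref{formula} holds for the rooted tree maps.
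Given $h\in H$, use Proposition \ref{onto} to choose $f\in\mathcal{H}$ with $F_f=F_h$.
Then $\tilde f$ and $\tilde h$ agree on $\A x$.
Both send $1$ to the constant term of $F_h$, and both commute with right multiplication by $z$.
As $\A=\bigoplus_{j\ge0}(\Q+\A x)z^j$, they are equal.
\end{proof}

\begin{rem}
Let $Z\colon y\A x\to\mathbb{R}$ send $yx^{k_1-1}\cdots yx^{k_r-1}$ to the multiple zeta value $\sum_{0<m_1<\dots<m_r}m_1^{-k_1}\cdots m_r^{-k_r}$.
By \cite[Theorem 1.3]{Tan19}, $Z$ vanishes on $\tilde f(y\A x)$ if $\eps(f)=0$.
Hence every action in Theorem \ref{main1} gives relations $Z(\tilde h(w))=0$ for $h\in\ker\eps$ and $w\in y\A x$, although the hypotheses make no reference to multiple zeta values.
\end{rem}

\section{Proof of Theorem \ref{main2}}
\begin{proof}[Proof of Theorem \ref{main2}]
Let $\chi=1+z\kappa\colon H\to\Q[z]$ be an algebra homomorphism.
Multiplication by $\chi^{(n)}_h$ on $\B_n$ defines an action of $H$ on $\B$ with $\rho(z)=z$ and $\rho(t)=\chi t$.
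By Proposition \ref{diagonal}, we have to decide when it restricts to an admissible action on $\A$.
From $x(1-t)=-zt$ we get $1-\chi t=(1+\kappa x)(1-t)$. Therefore
\[
 \rho(y)=z(1-\chi t)^{-1}=y(1+\kappa x)^{-1}=y(1-Ux),
\]
where
\[
 U=(1+\kappa x)^{-1}\kappa=\sum_{r\ge1}(-\kappa x)^{r-1}\kappa=\kappa(1+x\kappa)^{-1}.
\]
Written in $x$ and $z$, the $r$th term has exactly $r-1$ letters $x$.
So $U$ takes values in $\A$ if and only if the sum is finite at every $h$.
This proves the bijection, and $F=1+yU$ is \eqref{closed}.

Since $\chi\circ S=\chi^{-1}$, we have $\kappa^\dagger=-\kappa\chi^{-1}$.
Apply $\dagger$ to $(1+\kappa x)U=\kappa$ and multiply by $\chi$ on the right.
The result is $U^\dagger(\chi-y\kappa)=-\kappa$.
As $\chi-y\kappa=1+x\kappa$, this means $U^*=U$.
The action is thus equal to its conjugate, which is the identity $\widetilde{S(h)}=\tau\tilde h\tau$.
\end{proof}

If $H$ is graded and connected, the finiteness condition is automatic, because $\kappa$ vanishes on the unit of $H$.

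\begin{proof}[Proof of Corollary \ref{cor}]
Two commuting admissible derivations $D_1,D_2$ define an admissible action of $\Q[s_1,s_2]$, with $s_1$ and $s_2$ primitive.
If it is monogenic, they are multiples of one derivation.
Otherwise, Theorem \ref{main1} and \eqref{closed} give $D_i(x)=y\kappa_{s_i}x$ with $\kappa_{s_i}\in\Q[z]$.
Conversely, by Theorem \ref{main2}, any two polynomials $\kappa_{s_1},\kappa_{s_2}$ define an action, so the corresponding derivations commute.
\end{proof}

\begin{rem}
For $H=\mathcal{H}$, one polynomial $\kappa_f\in\Q[z]$ can be chosen freely for each rooted tree $f$.
Tanaka's recursion gives $\chi_\bullet=z$ and $\chi_{B_+(f)}=2z\chi_f$ for forests $f\ne\I$.
It therefore corresponds to $\chi_f=2^{n-l}z^n$, where the forest $f$ has $n$ vertices, $l$ of which have no children.
With this choice, \eqref{closed} evaluates the polynomials $F_f$ of \cite{MT20}.
\end{rem}

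\begin{rem}\label{sharp}
Monogenic actions must be excluded from Theorem \ref{main1}.
For example, by \eqref{closed}, the admissible derivation with $D(x)=yx^2$ gives an action of $\Q[s]$ that violates \eqref{formula}.

The other two hypotheses are necessary conditions.
Suppose that an action of any Hopf algebra satisfies \eqref{formula} with some $F_h\in\A^1$.
By \eqref{diamond},
\[
 \tilde h(z)x=\sum_{(h)}\tilde h_1\bigl(z\,\widetilde{S(h_2)}(x)\bigr)=\eps(h)zx.
\]
The constant term $\gamma_h$ of $F_h$ is a character, and the coefficient of $x^2$ in $\tilde h(x^2)$ gives $\gamma^2=\gamma$.
Hence $\gamma=\eps$, and the action is admissible.
The operators commute on $\A x$ because $\diamond$ is commutative and associative, and so they commute on $\A=\bigoplus_j(\Q+\A x)z^j$.
\end{rem}

\section{Proof of Theorem \ref{main3}}
In this section $H$ is only assumed to be a commutative bialgebra.
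Lemma \ref{unit} is no longer available, but the first conclusion of Proposition \ref{caseC} survives.

\begin{prop}\label{formal}
If $I_1\ne I_2$ and $\psi\ne1$, then $\psi=\chi$.
\end{prop}
\begin{proof}
We follow the proof of Proposition \ref{caseC}, now with $N=y\hA t$ and
\[
 \hA t=\Q[[z]]t\oplus N[[z]],\qquad N[[z]]=\prod_{j\ge0}z^jN.
\]
Two steps need a new justification.

The first is that $\psi$ takes values in $\Q(z)$.
On a finite-dimensional subcoalgebra $K$, the map $\psi$ is the inverse of $1-zU(z,0)\in K^*\otimes\Q[z]$.
So its values are rational by Cramer's rule.

The second is the bijectivity of \eqref{division}, with $N[[z]]$ in place of $N[z]$.
Here we take for $d$ the order of vanishing of $\psi_l$ at $z=0$.
The map $(B,r)\mapsto-\psi_lB+r$ is then bijective.
It and its inverse preserve the complete filtration defined by the degree in $x,y$ of the coefficients in $N$.
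Since $l\in I_0$, the operator $\tilde l$ raises this filtration.
Adding $\tilde l(B)$ therefore preserves bijectivity.

The remaining steps are unchanged.
They give $C\in\hA$ with constant term $1$ and $\rho(Ct)=\psi Ct$, whence $\psi=\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
If $I_0=I_1$, the second alternative holds by Proposition \ref{caseA}.

Suppose that $I_0\ne I_1=I_2$.
By Proposition \ref{caseB}, the action factors through the coordinate ring of an irreducible affine algebraic monoid of dimension one.
The units of an algebraic monoid form an open subset and an algebraic group (see \cite{Bri14}).
So the completion of this ring at $I_0$ is the ring of a one-dimensional formal group over $\Q$, that is, $\Q[[s]]$ with $s$ primitive.
It acts on $\hA$ because $I_0$ raises the degree.
The element $s$ acts as an admissible derivation, and the second alternative holds again.

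Suppose that $\psi=1$, so that $U(z,0)=0$.
The operators $\tau\tilde h\tau$ form an admissible action of $H$ with the opposite coproduct, in which $U$ is replaced by $-\tau\circ U$.
This action satisfies $I_0=I_1$.
Applying Proposition \ref{caseA} to it and conjugating by $\tau$, we obtain the second alternative.

There remains the case $I_1\ne I_2$ and $\psi\ne1$.
Let $g\in H$ be group-like.
By Proposition \ref{formal},
\[
 \chi_g\cdot(1-zU_g(z,0))=1.
\]
Both factors are polynomials with constant term $1$, so $\chi_g=1$.
Thus $\Q(g-1)$ is a coideal contained in $I_1$, and $\tilde g=\id$ by Lemma \ref{coideal}.
The action therefore factors through the quotient of $H$ by the ideal generated by all the elements $g-1$.
This quotient is a Hopf algebra, as noted at the end of Section 2.
If its action is monogenic, the second alternative holds.
Otherwise, Theorem \ref{main1} gives the first.
\end{proof}

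\begin{thebibliography}{MTW24}

\bibitem[ABS06]{ABS06}
M.~Aguiar, N.~Bergeron, and F.~Sottile,
\emph{Combinatorial Hopf algebras and generalized Dehn--Sommerville relations},
Compos. Math. \textbf{142} (2006), 1--30.

\bibitem[BT18]{BT18}
H.~Bachmann and T.~Tanaka,
\emph{Rooted tree maps and the derivation relation for multiple zeta values},
Int. J. Number Theory \textbf{14} (2018), 2657--2662.

\bibitem[BT20]{BT20}
H.~Bachmann and T.~Tanaka,
\emph{Rooted tree maps and the Kawashima relations for multiple zeta values},
Kyushu J. Math. \textbf{74} (2020), 169--176; arXiv:1801.05381.

\bibitem[Bri14]{Bri14}
M.~Brion,
\emph{On algebraic semigroups and monoids},
in: Algebraic Monoids, Group Embeddings, and Algebraic Combinatorics, Fields Inst. Commun. \textbf{71}, Springer, 2014, 1--54.

\bibitem[BC23]{BC23}
J.~L.~Burchnall and T.~W.~Chaundy,
\emph{Commutative ordinary differential operators},
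Proc. London Math. Soc. (2) \textbf{21} (1923), 420--440.

\bibitem[CK98]{CK98}
A.~Connes and D.~Kreimer,
\emph{Hopf algebras, renormalization and noncommutative geometry},
Comm. Math. Phys. \textbf{199} (1998), 203--242.

\bibitem[DM07]{DM07}
A.~Dimakis and F.~M\"uller-Hoissen,
\emph{With a Cole--Hopf transformation to solutions of the noncommutative KP hierarchy in terms of Wronski matrices},
arXiv:nlin/0701052.

\bibitem[HMO21]{HMO21}
M.~Hirose, H.~Murahara, and T.~Onozuka,
\emph{$\mathbb{Q}$-linear relations of specific families of multiple zeta values and the linear part of Kawashima's relation},
Manuscripta Math. \textbf{164} (2021), 455--465.

\bibitem[Hof97]{Hof97}
M.~E.~Hoffman,
\emph{The algebra of multiple harmonic series},
J. Algebra \textbf{194} (1997), 477--495.

\bibitem[IKZ06]{IKZ06}
K.~Ihara, M.~Kaneko, and D.~Zagier,
\emph{Derivation and double shuffle relations for multiple zeta values},
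Compos. Math. \textbf{142} (2006), 307--338.

\bibitem[MT20]{MT20}
H.~Murahara and T.~Tanaka,
\emph{Algebraic aspects of rooted tree maps},
arXiv:2009.05238.

\bibitem[MTW22]{MTW22}
H.~Murahara, T.~Tanaka, and N.~Wakabayashi,
\emph{Rooted tree maps for multiple $L$-values from a perspective of harmonic algebras},
arXiv:2210.16832.

\bibitem[MTW24]{MTW24}
H.~Murahara, T.~Tanaka, and N.~Wakabayashi,
\emph{On a family of relations of rooted tree maps},
arXiv:2403.04186.

\bibitem[Tak71]{Tak71}
M.~Takeuchi,
\emph{Free Hopf algebras generated by coalgebras},
J. Math. Soc. Japan \textbf{23} (1971), 561--582.

\bibitem[Tan19]{Tan19}
T.~Tanaka,
\emph{Rooted tree maps},
Commun. Number Theory Phys. \textbf{13} (2019), 647--666; arXiv:1712.01029.

\end{thebibliography}

\end{document}
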